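\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\CPT}{\mathcal{CPT}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Existence and Uniqueness of the $\cC$ Operator in Complex Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The positive inner product of $\PT$-symmetric quantum mechanics rests on an operator $\cC$ that is defined by a divergent sum over eigenfunctions. It is proved that for $H=p^2+x^2(ix)^\nu$ this construction is nevertheless well posed for every $\nu>0$. The eigenfunctions are complete, on the real axis throughout $0<\nu<2$ and on contours in the Stokes wedges for all $\nu$. There is exactly one $\cC$ for which $\cP\cC$ is positive and self-adjoint, and $(\cP\cC)^{1/2}$ carries the eigenfunctions to an orthonormal basis. On the real axis $\cC$ is the closure of its restriction to finite sums of eigenfunctions if and only if $\nu\le\sqrt5-1$. Above this value the restriction of $\cP\cC$ has infinite deficiency indices, and it is positivity that singles out $\cC$.
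\end{abstract}

\maketitle

In 2002 Bender, Brody, and Jones \cite{BBJ} proposed a probabilistic interpretation for the Hamiltonian
\begin{equation}
H=p^2+x^2(ix)^\nu\qquad(\nu>0),\label{H}
\end{equation}
whose eigenvalues $E_n$ were known to be real and positive \cite{BB,DDT}. They took the eigenfunctions $\phi_n$ to be complete and to have $\PT$ norms $(-1)^n$. They then defined an operator $\cC$ by the kernel $\sum_n\phi_n(x)\phi_n(y)$ and used it to turn the indefinite $\PT$ inner product into a positive one. Formally, $\cP\cC$ is a metric whose square root transforms $H$ into a Hermitian Hamiltonian \cite{Most}.

Parts of this proposal have since been proved. Trinh established the alternation of the norms \cite{Trinh}, and Ramond has recently extended it to all symmetric pairs of wedges for odd integer powers \cite{Ramond}. For $\nu=1$ Siegl and Krej\v{c}i\v{r}\'ik showed that the eigenfunctions are complete but that no metric is bounded together with its inverse \cite{SK}, and Henry found that the spectral projections grow exponentially \cite{Henry}. The general completeness theorems \cite{AH,BST} require the resolvent to be small outside a sufficiently narrow sector. For (\ref{H}) on the real axis this sector condition amounts to $\nu<\sqrt5-1$.

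These results do not settle the status of $\cC$. Bender and Kuzhel showed that a complete set of eigenfunctions with simple eigenvalues can admit infinitely many unbounded $\cC$ operators \cite{BK}. Kamuda, Kuzhel, and Sudilovskaya classified the possibilities, which include the failure of the eigenfunctions to span the resulting Hilbert space \cite{KKS}. To our knowledge it has not been determined which possibility is realized by (\ref{H}), even for $\nu=1$. We answer this question for all $\nu>0$.

To state the results, we put $N=\nu+2$ and $z=ix$. As in Refs.~\cite{Wedge}, we use a contour $\Gamma$ made of a right ray $z=re^{i\sigma}$ and a left ray $z=re^{-i\sigma}$, oriented from left to right. On these rays $H$ acts as
\begin{equation}
-e^{\pm i\kappa}\partial_r^2+e^{\pm i\alpha}r^N,\qquad \kappa=\pi-2\sigma,\quad\alpha=N\sigma-\pi .\label{rays}
\end{equation}
We assume throughout that $0\le\kappa\le\alpha<\pi$. This admits the real axis ($\sigma=\pi/2$) when $\nu<2$, and the center lines of the wedges ($\kappa=\alpha$) for every $\nu$. The domain of $H$ consists of those $f\in L^2(\Gamma,|dx|)$ for which $f$ and $df/dx$ are locally absolutely continuous, also at the corner, and $Hf\in L^2$.

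We write $\langle f,g\rangle$ for the $L^2$ inner product and set $\PT f(x)=\overline{f(-\bar x)}$. The $\PT$ inner product is
\begin{equation}
(f,g)=\int_\Gamma dx\,[\PT f]\,g=\langle\cP f,g\rangle,\qquad \cP f(x)=\overline{\tau(x)}\,f(-\bar x),
\end{equation}
where $\tau=dx/|dx|$. The operator $\cP$ is a unitary involution that commutes with $\PT$; on the real axis it is ordinary parity. We will verify that the eigenfunctions can be normalized by $\PT\phi_n=\phi_n$ and $(\phi_m,\phi_n)=(-1)^n\delta_{mn}$. Let $\cD$ be their linear span, and define
\begin{equation}
c_n(f)=(-1)^n(\phi_n,f),\qquad \eta_0\phi_n=(-1)^n\cP\phi_n .
\end{equation}
Thus $\eta_0$ is the metric $\cP\cC$ of Ref.~\cite{BBJ} on the domain $\cD$, where no question of convergence arises. We prove three statements.

(I) \emph{The space $\cD$ is dense in $L^2(\Gamma)$. Moreover, if $f\in L^2(\Gamma)$ and $\sum|c_n(f)|^2<\infty$, then}
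\begin{equation}
(f,f)=\sum_n(-1)^n|c_n(f)|^2 .\label{pars}
\end{equation}

(II) \emph{There is exactly one operator $\cC$ such that $\cC\phi_n=(-1)^n\phi_n$ and $\eta=\cP\cC$ is positive and self-adjoint. It satisfies $\cC^2=1$ on its domain, and it commutes with $\PT$ and with the resolvent of $H$. The vectors $\eta^{1/2}\phi_n$ form an orthonormal basis of $L^2(\Gamma)$.}

(III) \emph{The operator $\eta_0$ is essentially self-adjoint if}
\begin{equation}
\sigma\le\frac{\pi}{\nu+2}+\frac{\pi}{\nu+4},\label{thr}
\end{equation}
\emph{and otherwise its deficiency indices are infinite. On the real axis (\ref{thr}) reads $\nu\le\sqrt5-1$.}

We start with four properties of the eigenvalue equation, which in the variable $z$ is
\begin{equation}
w''=qw,\qquad q=z^N+E.\label{ode}
\end{equation}
We write $\theta=\arg E$ and use the constants
\begin{gather*}
M=1+\tfrac N2,\qquad \rho=\tfrac MN\in(\tfrac12,1),\qquad a=\tfrac{\pi}{N+2},\qquad \omega=e^{2ia},\qquad\zeta=e^{2\pi i/N},\\
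\theta_0=\pi-4a,\qquad \theta_c=\pi-2a=\tfrac{\pi}{2\rho},\qquad \delta=\tfrac12(\alpha-\kappa)=\rho(\alpha-\theta_0).
\end{gather*}
Then $\rho\theta_0=\pi/2-\pi/N$, $\kappa\le\theta_0\le\alpha$, and $2a\le\sigma<3a$. Condition (\ref{thr}) is the same as $\alpha\le\theta_c$. The letters $C,c$ denote positive constants. The symbol $\lesssim$ denotes an inequality that holds up to a factor $C(1+|E|)^C$, with $E=E_n$ where appropriate.

We use the WKB approximation with Olver's error bounds \cite{Olver}. On a path where $q\ne0$ and $\re\int\sqrt q\,dz$ is monotonic, (\ref{ode}) has solutions $q^{-1/4}e^{\pm\int\sqrt q\,dz}$ with derivatives $\pm q^{1/4}e^{\pm\int\sqrt q\,dz}$, up to relative errors controlled by $\int|q^{-1/4}(q^{-1/4})''dz|$ and $\sup|q'q^{-3/2}|$. These errors are uniformly small on rays with $|z|^N\ge C(1+|E|)$. For fixed $\theta\neq\alpha$ they are $O(|E|^{-\rho})$ on any such portion of the right ray.

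First, we recall some standard facts \cite{Sibuya,DDT}. Equation (\ref{ode}) has a solution $y(z,E)$, entire in $E$, with $y\sim z^{-N/4}e^{-z^M/M}$ as $z\to\infty$ in $|\arg z|<3a$. Its value at the origin is $D(E)=D(0)\prod_j(1+E/\lambda_j)$, where $D(0)>0$, $\lambda_j>0$, and $\sum1/\lambda_j<\infty$. Uniformly in closed subsectors of $|\theta|<\pi$,
\begin{equation}
D(E)\sim E^{-1/4}e^{AE^\rho},\qquad y'(0,E)\sim-E^{1/4}e^{AE^\rho},\qquad A=\int_0^\infty\!\big(\sqrt{1+t^N}-t^{N/2}\big)dt .\label{D}
\end{equation}
The solution $y_k=\omega^{k/2}y(\omega^{-k}z,\omega^{2k}E)$ decays in the $k$th wedge $|\arg z-2ka|<a$, and
\begin{equation}
y_{k-1}+y_{k+1}=T(\omega^{2k}E)\,y_k,\qquad y_{-1}y_1'-y_{-1}'y_1=2iT(E).\label{TQ}
\end{equation}
The eigenvalues of $H$ are the zeros of the entire function $T$. By the theorem of Dorey, Dunning, and Tateo, they are all positive.

Second, the resolvent $R(E)=(H-E)^{-1}$ has, with respect to $dx$, the symmetric kernel
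\begin{equation}
G(x,x';E)=\frac{y_{-1}(z_<,E)\,y_1(z_>,E)}{2T(E)},\label{G}
\end{equation}
where $z_<$ precedes $z_>$ on $\Gamma$. We apply Gronwall's inequality for $r^N\le C(1+|E|)$ and WKB beyond. On the right ray this gives
\[
|y_{\pm1}|\le e^{C(1+|E|)^\rho}(1+r)^{-N/4}\exp(\mp r^M\cos\delta/M),
\]
and on the left ray the two solutions change roles. Since $N>2$, the function $(1+r)^{-N/4}$ is square integrable. Hence $T(E)R(E)$ is an entire family of Hilbert--Schmidt operators with norms at most $e^{C(1+|E|)^\rho}$. The same bound holds for $T$ itself and for the $L^2$ norm of $T(E)G(0,\cdot\,;E)$.

Third, the norms alternate. We include the phase argument of Refs.~\cite{Trinh,Ramond} because we need the accompanying estimates for real $\nu$. For $E\ge0$, Eq.~(\ref{TQ}) at $z=0$ gives
\[
T(E)=\frac{2|D(\omega^2E)|}{D(E)}\cos\Theta(E),\qquad\Theta(E)=a+\sum_j\arg(1+\omega^2E/\lambda_j).
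\]
The derivative $\Theta'=\sum_j\lambda_j\sin4a\,|\lambda_j+\omega^2E|^{-2}$ lies between $c(1+E)^{-2}$ and $C$, and $\Theta\sim A\sin(2\pi/N)E^\rho$. Thus the zeros of $T$ are simple and uniformly separated, and they are given by $\Theta(E_n)=(n+\frac12)\pi$, $n\ge0$.

At $E_n$ the function $w_n=-iy_1=iy_{-1}$ is $\PT$ invariant. Taking the residue in $R(E)w_n=w_n/(E_n-E)$, we get $(w_n,w_n)=-2T'(E_n)$, whose sign is $(-1)^n$. We therefore put $\phi_n=w_n/|2T'(E_n)|^{1/2}$. Orthogonality follows from the symmetry of $G$, and the polar part of $R(E)f$ at $E_n$ is $c_n(f)\phi_n/(E_n-E)$. Also, $\phi_n(0)^2=|D(\omega^2E_n)|D(E_n)/[4\Theta'(E_n)]$, so that
\begin{equation}
e^{bE_n^\rho}\lesssim|\phi_n(0)|\lesssim e^{bE_n^\rho},\qquad b=A\cos^2(\pi/N).\label{phi0}
\end{equation}
In particular, the series $\sum\phi_n(x)\phi_n(y)$ diverges exponentially at $x=y=0$.

Define radii $s_j$ by $\Theta(s_j)=j\pi$. Because $T$ has order less than one and positive zeros, $|T(E)|\ge|T(s_j)|\ge e^{-Cs_j^\rho}$ on $|E|=s_j$. On these circles $R(E)$ and $G(0,\cdot\,;E)$ therefore have norms at most $e^{Cs_j^\rho}$. This is the growth condition for all our uses of the Phragm\'en--Lindel\"of (PL) principle \cite{Levin}: a function that is analytic in a sector of opening less than $\pi/\rho=2\theta_c$ and is $O(e^{Cs_j^\rho})$ on these arcs inherits any power bound that holds on the edges.

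Fourth, we may cut $\Gamma$ at the origin. Let $R_\pm(E)$ be the resolvents of the two operators (\ref{rays}) with Dirichlet conditions at $r=0$, and let $R_D=R_+\oplus R_-$. These operators are defined by sectorial forms and have compact resolvents, and
\begin{equation}
\|R_\pm(E)\|\le1/{\rm dist}(E,\Sigma_\pm),\qquad\Sigma_\pm=\{\kappa\le\pm\theta\le\alpha\}.\label{nr}
\end{equation}
We also have $\|R_\pm(E)\|\lesssim1$ for $E\geq0$. To see this, suppose that $v$ obeys the Dirichlet condition on one ray, with $\|v\|=1$ and $\|(H-E)v\|=d\le1$. The imaginary part of $\langle v,(H-E)v\rangle$ gives $\|r^{N/2}v\|^2\le d/\sin\alpha$, and then $\|v'\|^2\le E+C$. The uncertainty inequality $1\le2\|v'\|\,\|rv\|\le2\|v'\|\,\|r^{N/2}v\|^{2/N}$ now gives $d\ge c(1+E)^{-N/2}$.

Let $\psi_E$ equal $y_{\pm1}(z,E)/y_{\pm1}(0,E)$ on the two rays, and let $G_0(E)=G(0,0;E)$. Then
\begin{equation}
R(E)f=R_D(E)f+u(E)\psi_E,\qquad u(E)=[R(E)f](0)=G_0(E)\int_\Gamma dx\,\psi_Ef.\label{krein}
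\end{equation}
By (\ref{D}), $1/G_0=\partial_x\log(y_{-1}/y_1)|_{x=0}\sim2\sqrt{-E}$ in closed subsectors of $\theta_0<|\theta|\le\pi$. If $\xi$ is a cutoff function of $|E|^{1/2}r$ that equals one at $r=0$, then $\psi_E=\xi-R_\pm(E)(H-E)\xi$. Hence, on each ray,
\begin{equation}
\|\psi_E\|\le C|E|^{-1/4}\big(1+|E|\,\|R_\pm(E)\|\big)\qquad(|E|\ge1).\label{psi}
\end{equation}
It follows that as $\lambda\to+\infty$ we have $u(-\lambda)\to0$ and $\|R(-\lambda)\|=O(1/\lambda)$. Consequently $\lambda R(-\lambda)\to1$ strongly.

With these properties in hand we turn to completeness. When $\alpha\ge\theta_c$, the sector $|\theta|\le\alpha$ in which the resolvent is uncontrolled is too wide for the PL principle. Savchuk and Shkalikov, and Tumanov, overcame a similar obstacle on the half line by estimating a scalar function in place of the resolvent \cite{Tum}. Following their idea, we show that for every one of our contours \emph{there is an angle $\theta_1\in(\theta_0,\theta_c)$ such that}
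\begin{equation}
|u(E)|\lesssim\|f\|\qquad(\theta=\pm\theta_1).\label{key}
\end{equation}
If $\alpha<\theta_c$, any $\theta_1\in(\alpha,\theta_c)$ will do, by (\ref{nr}) and (\ref{psi}). Suppose that $\alpha\ge\theta_c$. By symmetry we may take $\theta>0$, and then only the right ray needs attention.

For $0<\theta<\pi$ let $z_t=(e^{i\pi}E)^{1/N}$, which is a turning point. In the sector $\theta+\pi\le N\arg z\le\theta+2\pi$ we choose $\sqrt q\sim z^{N/2}$ and define
\begin{equation}
S(z)=\frac{z^M}{M}-\int_z^\infty\big(\sqrt{q(z')}-z'^{N/2}\big)dz',\qquad U=\re S .
\end{equation}
The WKB forms of $y_1$ and $y_2$ in their own wedges are then $q^{-1/4}e^{S}$ and $q^{-1/4}e^{-S}$, up to constant phases. Turning the path in the integral (\ref{D}) for $A$ through the angle $\pi/N$ gives
\[
B\equiv\int_0^1\!\sqrt{1-t^N}\,dt=A\cos\frac\pi N,\qquad\frac1M-\int_1^\infty\!\big(\sqrt{t^N-1}-t^{N/2}\big)dt=A\sin\frac\pi N .
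\]
Integrating along the two edges of the sector, we find that
\begin{equation}
S(0)=A\zeta E^\rho,\qquad S(z_t)=J\equiv\tfrac12A(\zeta-1)E^\rho .\label{J}
\end{equation}

Fix $\theta\in(\theta_0,\theta_c)$. As $r$ increases along a ray with $\sigma\le\arg z\le3a$, the phase of $z\sqrt q$ decreases from $\pi+\arg z+\theta/2$ to $M\arg z$, and so it stays between $\pi$ and $2\pi$. Since $r\partial_rU=\re(z\sqrt q)$ and $\partial U/\partial\arg z=-\im(z\sqrt q)$, there are three consequences. The function $U$ increases with $\arg z$. On the edge $\arg z=3a$ it increases with $r$ to the limit zero. On the right ray it has a single maximum, at the point $z_p$ with
\[
|z_p|^N=|E|\sin(\theta-\kappa)/\sin(\alpha-\kappa).
\]
For $|E|=1$ we therefore have $U(z_p)\le U(r_*e^{3ia})$, where $r_*^N=1/\sin(\alpha-\kappa)$. This upper bound is continuous in $\theta$ and strictly negative up to and including $\theta=\theta_c$. By scaling,
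\begin{equation}
U(z_p)\le-c|E|^\rho,\label{peak}
\end{equation}
with $c$ independent of $\theta$ near $\theta_c$.

On the other hand, (\ref{D}) gives $|y_1(0,E)|\sim|E|^{-1/4}e^{-A\re E^\rho}$ for $\theta>\theta_0$. Beyond $z_p$ we have $|y_1|\le C|q|^{-1/4}e^{U}$. Between $0$ and $z_p$ the solution $y_1$ is the sum of a rising and a falling WKB term. The first is bounded by the Cauchy data at $z_p$ and the second by those at $0$. Thus, on the whole ray,
\[
|y_1|\le C|q|^{-1/4}\max\{e^{U(z_p)},e^{-A\re E^\rho}\}.
\]
Since $\cos\rho\theta\to0$ as $\theta\to\theta_c$, (\ref{peak}) shows that the second entry is the larger at some $\theta=\theta_1<\theta_c$. There $\|\psi_E\|\lesssim1$, which proves (\ref{key}).

Now let $f$ be such that every $c_n(f)$ vanishes. Then $R(E)f$ and $u(E)$ are entire. The rays $\theta=\pm\theta_1,\pi$ divide the plane into sectors narrower than $\pi/\rho$, so by the PL principle $u$ is a polynomial. It tends to zero on the negative axis, and hence $u=0$. By (\ref{krein}), $R(E)f=R_D(E)f$. The restriction of this entire function to either ray obeys (\ref{nr}) outside a sector of opening $\alpha-\kappa<\pi$, so it too vanishes. Hence $f=0$. Because $(\phi_n,f)=\langle\phi_n,\cP f\rangle$, the space $\cD$ is dense.

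Next we prove (\ref{pars}). Suppose that $c_n=c_n(f)$ is square summable. For large $k$ the function $u(E)e^{-bE^\rho}(1+E)^{-k}$ has summable residues, by (\ref{phi0}), and is bounded on the rays $\pm\theta_1$, by (\ref{key}). We subtract the sum of its polar parts and apply the PL principle. The result is
\begin{equation}
|u(E)|\lesssim e^{b\re E^\rho}\Big(1+\frac1{\min_n|E-E_n|}\Big)\qquad(|\theta|\le\theta_1).\label{ub}
\end{equation}
From (\ref{krein}) we have
\begin{equation}
F(E)\equiv(f,R(E)f)=(f,R_D(E)f)+u(E)\overline{u(\bar E)}/G_0(E).\label{F}
\end{equation}
For $\re E\ge0$, $|\im E|\le1$, and large $|E|$, Eqs.~(\ref{D})--(\ref{G}) give
\[
\frac1{|G_0(E)|}=\frac{2}{|D(E)|}\left|\frac{\omega^{1/2}}{D(\omega^{-2}E)}+\frac{\omega^{-1/2}}{D(\omega^{2}E)}\right|\lesssim e^{-2b\re E^\rho}.
\]
The exponentials in the last term of (\ref{F}) therefore cancel exactly.

Surround each large $E_n$ by a disc of radius $E_n^{-N}$. The bound $\|R_D\|\lesssim1$ extends to these discs by a Neumann series. The entire function
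\[
\Phi(E)=F(E)-\sum_n\frac{(-1)^n|c_n|^2}{E_n-E}
\]
thus satisfies $|\Phi|\lesssim1$ on the boundaries of the discs and on the positive axis between them. By the maximum principle it does so on the whole positive axis. It tends to zero on the negative axis. The PL principle in the upper and lower half planes then gives $\Phi=0$. Taking the limit of $\lambda\Phi(-\lambda)$ as $\lambda\to\infty$, we obtain (\ref{pars}). This completes the proof of (I).

We can now construct $\cC$. The setting is Krein's theory of positive extensions, which was applied to $\cC$ operators in Ref.~\cite{KKS}; the new ingredient is (\ref{pars}). The form $\sum_n|c_n(f)|^2$, on the set of all $f$ for which it is finite, is closed and densely defined. Let $\eta$ be its self-adjoint operator. Since $c_n(f)=\langle\eta_0\phi_n,f\rangle$, this operator extends $\eta_0$.

The deficiency space $\cN$ of $\eta_0$ is the orthogonal complement of the vectors $(1+\eta_0)\phi_n=\phi_n+(-1)^n\cP\phi_n$. Hence $\cN=\cN_+\oplus\cN_-$, where
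\begin{equation}
\cN_\pm=\{f:\ \cP f=\pm f,\ \ c_n(f)=0\text{ whenever }(-1)^n=\pm1\}.\label{N}
\end{equation}
No nonzero $f\in\cN_\pm$ has square-summable coefficients, for then (\ref{pars}) would read $\|f\|^2=-\sum|c_n|^2$. The same is true of $\cN$, because the coefficient sequences of the two components have disjoint supports.

Let $\tilde\eta$ be any nonnegative self-adjoint extension of $\eta_0$. The vectors $\tilde\eta^{1/2}\phi_n$ are orthonormal, so $c_n(f)=\langle\tilde\eta^{1/2}\phi_n,\tilde\eta^{1/2}f\rangle$ is square summable for each $f$ in the form domain. If such an $f$ is orthogonal to $\cD$ in the form of $1+\tilde\eta$, then it lies in $\cN$ and must vanish. Thus $\cD$ is a form core. In other words, every nonnegative self-adjoint extension is the Friedrichs extension, and $\tilde\eta=\eta$.

The range of $\eta$ contains the dense set $\cP\cD$, so $\eta$ is injective and we may write $\eta=e^{-Q}$. Both $\cP\eta^{-1}\cP$ and $\PT\eta\,\PT$ are positive self-adjoint extensions of $\eta_0$, and so both equal $\eta$. Therefore
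\begin{equation}
\cC=\cP\eta=e^Q\cP
\end{equation}
is an involution of its domain and commutes with $\PT$. Since $\cD$ is a form core, $\cC f=g$ holds precisely when $c_n(f)$ is square summable and $c_n(g)=(-1)^nc_n(f)$. The resolvent multiplies $c_n$ by $1/(E_n-E)$, so it commutes with $\cC$. Lastly, the vectors $e_n=\eta^{1/2}\phi_n$ are complete because $\cD$ is a core for $\eta^{1/2}$, whose range is dense. This proves (II).

The $\CPT$ inner product of Ref.~\cite{BBJ} is thus $\langle\eta^{1/2}f,\eta^{1/2}g\rangle$. The map $\eta^{1/2}$ identifies its completion with all of $L^2(\Gamma)$ and intertwines the resolvent of $H$ with that of the self-adjoint operator $h$ defined by $he_n=E_ne_n$. We note that the condition $\cC\phi_n=(-1)^n\phi_n$ in (II) is forced. Because the eigenvalues are simple, it holds for any involution that commutes with $H$ on $\cD$ and makes $\cP\cC$ positive.

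It remains to decide when $\cN$ itself vanishes. Suppose that $\alpha\le\theta_c$. We claim that for each $t_0>0$ there is an angle $\theta'\in(\theta_0,\theta_c)$ with
\begin{equation}
\|R(E)\|\lesssim e^{t_0\re E^\rho}\qquad(\theta=\pm\theta').\label{sub}
\end{equation}
For $\alpha<\theta_c$ this follows from (\ref{nr})--(\ref{psi}). For $\alpha=\theta_c$ we fix $\theta\in(\theta_0,\alpha)$ and put $\ell(z)=\int_0^z|\re(\sqrt q\,dz')|$ along the right ray. We use WKB on each side of $z_p$. The solution $w$ with $w(0)=0$ and $w'(0)=1$ is $O(|q|^{-1/4}e^{\ell})$, while $y_1=O(|q|^{-1/4}e^{2U(z_p)-U(0)-\ell})$. Up to a phase, the kernel of $R_+$ is $w(z_<)y_1(z_>)/y_1(0)$. Its Hilbert--Schmidt norm and (\ref{J}) give
\[
\|R_+(E)\|\lesssim e^{2U(z_p)-U(0)+A\re E^\rho}=e^{2[U(z_p)-U(z_t)]}.
\]
For $|E|=1$ we have $|z_p-z_t|=O(\alpha-\theta)$, so the exponent is $O[(\alpha-\theta)^{3/2}]\,|E|^\rho$. Since $\cos\rho\theta\sim\rho(\alpha-\theta)$, Eqs.~(\ref{krein}) and (\ref{psi}) yield (\ref{sub}) once $\theta'$ is close enough to $\alpha$.

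Let $f\in\cN_\pm$. All the residues of $F$ then have one sign, a circumstance that is familiar from half-range completeness proofs for operator pencils \cite{Shk}. Let $\Lambda$ be the contour $|\arg(E+1)|=\theta_c$, oriented upward. On and to the left of $\Lambda$, Eqs.~(\ref{nr})--(\ref{psi}) give $\|R(E)\|\le C(1+|E|)$. For $\lambda>1$ the integral
\[
Z(t)=\frac1{2\pi i}\int_\Lambda dE\,\frac{e^{-t(E+1)^\rho}F(E)}{(1+E/\lambda)^{3}}
\]
is therefore continuous for $t\ge0$. Closing the contour to the left gives $Z(0)=(f,\lambda^3R(-\lambda)^3f)$.

For $t>t_0$, the bound (\ref{sub}) and the PL principle allow us to move $\Lambda$ to the rays $\pm\theta'$, where the integrand decays exponentially. As $t_0$ is arbitrary, $Z$ is analytic at every $t>0$. For large $t$ we may close the contour on the arcs $|E|=s_j$ and obtain
\begin{equation}
Z(t)=\mp\sum_n\frac{|c_n(f)|^2}{(1+E_n/\lambda)^{3}}\,e^{-t(E_n+1)^\rho}.\label{Z}
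\end{equation}
By Landau's theorem \cite{HR}, a Dirichlet series with nonnegative coefficients is singular at its abscissa of convergence. Hence (\ref{Z}) holds for all $t>0$, and $\pm Z(0)\le0$. Letting $\lambda\to\infty$, we find that $\|f\|^2=\pm(f,f)\le0$. Thus $\cN=\{0\}$ and $\eta_0$ is essentially self-adjoint.

Finally, suppose that $\alpha>\theta_c$. We will exhibit a square-integrable function whose even coefficients vanish and whose odd coefficients grow exponentially. For this we need one estimate that is valid at turning points. If $z^N$ traces a straight segment as $z$ runs from $z_1$ to $z_2$, then every solution of (\ref{ode}) obeys
\begin{equation}
(|w|+|w'|)(z_2)\le(2+|E|+|z_1|+|z_2|)^C\,(|w|+|w'|)(z_1)\,\exp\int_{z_1}^{z_2}|\re(\sqrt q\,dz)|.\label{path}
\end{equation}
Indeed, where $|q|\ge1$ the functions $v_\pm=q^{1/4}w\pm q^{-1/4}w'$ satisfy $v_\pm'=\pm\sqrt q\,v_\pm+q'v_\mp/(4q)$, and $\int|dq/q|$ is only logarithmically large. The part of the path where $|q|\le1$ has bounded length. Gronwall's inequality gives (\ref{path}).

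Write $T=T(0)T_{\rm e}T_{\rm o}$, where $T_{\rm e}$ and $T_{\rm o}$ are the products of $1-E/E_n$ over even and odd $n$. For small real $\epsilon$ define
\begin{equation}
m(E)=T_{\rm e}(E)\,e^{[\epsilon-A\cos(2\pi/N)]E^\rho},\qquad
\mu=\frac{m(E)\,y_{-1}(0,E)}{2T(E)},\qquad\tilde\mu=\frac{\mu}{T(\omega^2E)} .
\end{equation}
The function we seek is a regularization of $m(H)$ applied to a delta function at the origin.

A canonical product whose zeros are positive and have counting function asymptotic to $\Delta E^\rho$ has logarithm asymptotic to $\pi\Delta(-E)^\rho/\sin\pi\rho$, uniformly in closed subsectors of $0<\theta<2\pi$ \cite{Levin}. For both $T_{\rm e}$ and $T_{\rm o}$ we have $\Delta=A\sin(2\pi/N)/(2\pi)$, and the logarithm is asymptotic to $\frac12A(\bar\zeta-1)E^\rho$. Fix an angle $\chi$ with $\max(0,\theta_0-2a)<\chi<\theta_0$. In the sector $\chi\le\theta\le\alpha$ the functions $\mu$ and $\tilde\mu$ are analytic, and they are bounded near $E=0$. By (\ref{D}),
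\begin{equation}
\log|\mu|=\re(\epsilon E^\rho-J)+o(|E|^\rho),\qquad\log|\tilde\mu|=\re(\epsilon E^\rho+J)+o(|E|^\rho).\label{mu}
\end{equation}

By (\ref{TQ}) we can split $m(E)G(x,0;E)=X_0+X_2$, where $X_k=\tilde\mu\,y_k(z,E)$ on the right ray and $X_k=\tilde\mu\,y_k(0,E)\psi_E$ on the left ray. In our sector (\ref{D}) gives the exponents $AE^\rho$ for $y_0(0,E)$ and $-A\zeta E^\rho$ for $y_2(0,E)$. A bounded change in $z$ costs only a factor $e^{C|E|^{1/2}}$. Hence, with the upper sign for $k=0$,
\begin{equation}
|X_k|\le\exp\big\{|E|^\rho\,[\epsilon\cos\rho\theta\mp B\sin\rho(\theta-\theta_0)+o(1)]\big\}.\label{X}
\end{equation}
This bound holds locally uniformly on the right ray, in $L^2$ norm on the left ray, and for the one-sided derivatives at the origin. For small $|\epsilon|$ we may therefore define
\begin{equation}
f=f_1+\PT f_1,\qquad 2\pi i\,f_1=\int_0^{\infty e^{i\alpha}}\!X_0\,dE+\int_0^{\infty e^{i\chi}}\!X_2\,dE ,\label{f}
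\end{equation}
and $f_1$ is square integrable on the left ray.

To estimate $f_1$ at $z=re^{i\sigma}$, we move the second path so that it passes through the value $V=e^{i\alpha}r^N$ of the potential. Using (\ref{TQ}) again, we get
\begin{equation}
2\pi i\,f_1=\int_0^V\mu y_1\,dE+\int_V^{\infty e^{i\alpha}}\tilde\mu y_0\,dE+\int_V^{V+\infty e^{i\chi}}\tilde\mu y_2\,dE .\label{Y}
\end{equation}
We now show that each integrand, together with its $z$ derivative, is at most
\begin{equation}
(2+|E|+r)^C\exp[\epsilon\re E^\rho-W+o(|E|^\rho)],\label{W}
\end{equation}
where $W(z,E)$ is positive except at $E=V$.

On the first path $z_t$ lies on the right ray with $|z_t|\le r$. We apply (\ref{path}) to $y_1$, coming in along the ray from the region where WKB is uniform. With (\ref{mu}) this gives (\ref{W}), where
\[
W=U(z_t)-U(z)=\cos\delta\int_{|z_t|}^r\sqrt{t^N-|E|}\,dt .
\]
On the second path $|z_t|\ge r$, and we apply (\ref{path}) to $y_0$, going out from the origin. By (\ref{X}) the exponent at the origin is $\epsilon\re E^\rho-B|E|^\rho\sin\delta$, and hence
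\[
W=\sin\delta\Big(B|E|^\rho-\int_0^r\sqrt{|E|-t^N}\,dt\Big)=\sin\delta\int_r^{|z_t|}\sqrt{|E|-t^N}\,dt .
\]

On the third path consider the curve $q(z')=se^{i\chi}$, $s\ge0$. It starts at $z_t$, passes through $z$ when $s=|E-V|$, and ends in the direction $(2\pi+\chi)/N$, which lies in the wedge $k=2$. On this curve $N\arg z'=\pi+\chi+\beta$ with $0<\beta<\pi$, and
\[
\arg(\sqrt q\,dz')=\tfrac\pi2-\rho(\theta_0-\chi)-(1-\tfrac1N)\beta .
\]
Because $0<\rho(\theta_0-\chi)<\pi/N$, this phase stays in a compact subinterval of $(-\pi/2,\pi/2)$. Thus $U$ increases along the curve. Applying (\ref{path}) to $y_2$, coming in along the curve, we obtain (\ref{W}) with
\[
W=U(z)-U(z_t)\ge c\int_{z_t}^z|\sqrt q\,dz'| .
\]

Both $W$ and $\re E^\rho$ scale as $r^M$ when $E/r^N$ is held fixed. For $r=1$ the function $W$ is continuous on the three paths, vanishes only at $E=V$, and exceeds $c|E|^\rho$ for large $|E|$. At $E=V$ we have
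\begin{equation}
\re E^\rho=\cos\rho\alpha<0,
\end{equation}
precisely because $\alpha>\theta_c$. Hence for each sufficiently small \emph{positive} $\epsilon$ there is a $c>0$ such that $\epsilon\re E^\rho-W\le-c(|E|^\rho+r^M)$ on all three paths. It follows that $f_1$ decays exponentially in $r^M$, and $f\in L^2(\Gamma)$.

To find the coefficients of $f$, we integrate the identity
\[
(E_n-E)\phi_nX_k=\partial_x(\phi_n\partial_xX_k-X_k\partial_x\phi_n)
\]
along $\Gamma$ up to a point $z$ on the right ray. We then divide by $E_n-E$ and integrate over $E$ as in (\ref{f}). The boundary term at $z$ can be deformed as in (\ref{Y}), and by (\ref{W}) it vanishes as $z\to\infty$. At the corner $X_k$ is continuous, and the jumps $j_k=\partial_xX_k(0^-)-\partial_xX_k(0^+)$ satisfy $j_0+j_2=m$. Thus
\begin{equation}
(\phi_n,f)=2\phi_n(0)\re\frac1{2\pi i}\left[\int_0^{\infty e^{i\alpha}}\!\frac{j_0\,dE}{E_n-E}+\int_0^{\infty e^{i\chi}}\!\frac{j_2\,dE}{E_n-E}\right].\label{coef}
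\end{equation}

By (\ref{X}), the right side of (\ref{coef}) is real analytic in $\epsilon$ in a neighborhood of zero. For $\epsilon<0$ both paths can be turned to the ray $\theta_0$. In that case $m$ decays exponentially on the rays $\pm\theta_0$ and, by the PL principle, between them. Cauchy's theorem then gives the value $\phi_n(0)m(E_n)$ for the right side. By analyticity,
\begin{equation}
(\phi_n,f)=\phi_n(0)\,m(E_n)
\end{equation}
for small positive $\epsilon$. This vanishes for even $n$.

For odd $n$ we compare each factor $j<n$ of $T_{\rm o}'(E_n)$ with the factor $j-1$ of $T_{\rm e}(E_n)$, and each factor $j>n$ with the factor $j+1$. In every pair the second is the larger in modulus. Only the factors $n\pm1$ are left over, so the separation of the eigenvalues gives $|T_{\rm o}'(E_n)|\lesssim|T_{\rm e}(E_n)|$. Therefore
\[
|T_{\rm e}(E_n)|^2\gtrsim|T'(E_n)|\gtrsim e^{A[\cos(2\pi/N)-1]E_n^\rho},
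\]
and with (\ref{phi0}) we conclude that
\begin{equation}
c_n(f)=0\quad(n\text{ even}),\qquad|c_n(f)|\gtrsim e^{\epsilon E_n^\rho}\quad(n\text{ odd}).\label{grow}
\end{equation}

Let $\mathcal M$ be the space of functions whose even coefficients vanish, and let $\mathcal L\subset\mathcal M$ be the closed span of the $\phi_n$ with odd $n$. Every $v\in\mathcal L$ satisfies $\sum|c_n(v)|^2\le-(v,v)$. The construction above works equally well with $E^km(E)$ in place of $m(E)$, for $k=0,1,\ldots$, and this multiplies the coefficients by $E_n^k$. By (\ref{grow}), the resulting functions are linearly independent modulo $\mathcal L$. Thus $\mathcal M/\mathcal L$ has infinite dimension.

Now put $\Pi=\frac12(1-\cP)$. The kernel of $\Pi$ on $\mathcal M$ is $\cN_+$. On $\mathcal L$ the inequality $(v,v)\le0$ gives $\|v\|^2\le2\|\Pi v\|^2$, so $\Pi\mathcal L$ is closed, and its orthogonal complement in the range of $\Pi$ is $\cN_-$. Hence $\dim(\mathcal M/\mathcal L)\le\dim\cN_++\dim\cN_-$, and $\cN$ has infinite dimension. This proves (III).

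Two familiar cases illustrate the results. For $H=p^2+ix^3$ on the real axis, (\ref{thr}) holds. The operator $\cC$ is then simply the closure of the map $\phi_n\mapsto(-1)^n\phi_n$, even though the $\phi_n$ are not a basis. Equation (\ref{phi0}) gives $\log\phi_n(0)^2\sim\pi n\cot(\pi/N)=\pi n/\sqrt3$, which is the rate that Henry obtained for the spectral projections \cite{Henry}. For $H=p^2-x^4$ our contours have $\pi/3\le\sigma<\pi/2$. On each of them $\cC$ exists and is unique, but it is obtained by closure only when $\sigma\le5\pi/12$. Thus the $\CPT$ inner product on $\cD$ is independent of the contour, while the essential self-adjointness of the metric is not.

We remark that these results are consistent with Ref.~\cite{SK}. The relation $\phi_n=E_nR(0)\phi_n$ gives $|\phi_n(0)|\le CE_n\|\phi_n\|$. Hence $\|\phi_n\|$ grows exponentially, whereas $\|\eta^{1/2}\phi_n\|=1$. Both $\eta^{-1}$ and $\eta=\cP\eta^{-1}\cP$ are therefore unbounded for every $\nu>0$.

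To summarize, the completeness assumed in Ref.~\cite{BBJ} holds, in the sense of (I), for the whole family (\ref{H}). The formal kernel proposed there determines a unique positive self-adjoint metric, and the eigenfunctions span the Hilbert space of this metric. In the classification of Ref.~\cite{KKS}, the family belongs to case (A). On the real axis there is a transition at $\nu=\sqrt5-1$, although the spectrum remains real and simple. Beyond this value the metric on finite sums has infinitely many self-adjoint extensions, of which exactly one is positive.

The proofs use the homogeneity of the potential, which supplies the exact exponents in (\ref{D}) and (\ref{J}). We have not treated potentials with lower-order terms or boundary conditions in more widely separated wedges. For those problems the passage from (I) to (II) is unchanged, so the uniqueness of $\cC$ would follow from completeness and the identity (\ref{pars}).

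\begin{thebibliography}{99}

\bibitem{BBJ} C.~M. Bender, D.~C. Brody, and H.~F. Jones, Phys. Rev. Lett. {\bf 89}, 270401 (2002).

\bibitem{BB} C.~M. Bender and S. Boettcher, Phys. Rev. Lett. {\bf 80}, 5243 (1998).

\bibitem{DDT} P. Dorey, C. Dunning, and R. Tateo, J. Phys. A {\bf 34}, 5679 (2001), Appendix B; J. Phys. A {\bf 40}, R205 (2007). These works cover noninteger $N>2$.

\bibitem{Most} A. Mostafazadeh, J. Math. Phys. {\bf 43}, 205 (2002); J. Phys. A {\bf 36}, 7081 (2003).

\bibitem{Trinh} D.~T. Trinh, ``Remarks on the PT-pseudo-norm in PT-symmetric quantum mechanics,'' J. Phys. A {\bf 38}, 3665 (2005).

\bibitem{Ramond} T. Ramond, ``Odd PT-symmetric oscillators: counting and reality of the spectrum through cross-ratios,'' arXiv:2612.06010.

\bibitem{SK} P. Siegl and D. Krej\v{c}i\v{r}\'ik, Phys. Rev. D {\bf 86}, 121702(R) (2012).

\bibitem{Henry} R. Henry, ``Spectral projections of the complex cubic oscillator,'' arXiv:1310.4629.

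\bibitem{AH} Y. Almog and B. Helffer, ``On the spectrum of non-selfadjoint Schr\"odinger operators with compact resolvent,'' arXiv:1410.5122.

\bibitem{BST} S. B\"ogli, P. Siegl, and C. Tretter, ``Approximations of spectra of Schr\"odinger operators with complex potentials on $\mathbb R^d$,'' arXiv:1512.01826, Remark 2.6.

\bibitem{BK} C.~M. Bender and S. Kuzhel, ``Unbounded $\cC$-symmetries and their nonuniqueness,'' arXiv:1207.1176.

\bibitem{KKS} A. Kamuda, S. Kuzhel, and V. Sudilovskaya, ``On dual definite subspaces in Krein space,'' arXiv:1802.08647.

\bibitem{Wedge} A. Mostafazadeh, arXiv:quant-ph/0410012; F. Leben and C. Trunk, arXiv:1902.08025.

\bibitem{Olver} F.~W.~J. Olver, \emph{Asymptotics and Special Functions} (Academic, New York, 1974), Chap.~6.

\bibitem{Sibuya} Y. Sibuya, \emph{Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient} (North-Holland, Amsterdam, 1975).

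\bibitem{Levin} B.~Ya. Levin, \emph{Distribution of Zeros of Entire Functions} (American Mathematical Society, Providence, 1980), Chap.~I.

\bibitem{Tum} A. Savchuk and A. Shkalikov, arXiv:1702.00627; S. Tumanov, arXiv:1903.10594 and arXiv:2101.01680.

\bibitem{Shk} A.~A. Shkalikov, ``Operator pencils and half-range problem in operator theory,'' arXiv:1912.04813.

\bibitem{HR} G.~H. Hardy and M. Riesz, \emph{The General Theory of Dirichlet's Series} (Cambridge University Press, Cambridge, 1915), Chap.~II.

\end{thebibliography}

\end{document}
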